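\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dr}{\,d\rho}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Riesz transforms on $\R^2\rtimes\R^+$]{A short proof of the Sj\"ogren--Vallarino theorem\\ on Riesz transforms on $\R^2\rtimes\R^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sj\"ogren and Vallarino determined which first- and second-order Riesz transforms on $\R^2\rtimes\R^+$ are bounded from the atomic Hardy space $H^1$ to $L^1$. We give a short proof of their whole theorem, starting from the formula for the heat kernel. The positive results follow from one pointwise majorant, valid at all distances. The negative results follow from one explicit harmonic function and one Riesz product. No asymptotic expansion, splitting of kernels into local and global parts, or weak type estimate is needed.
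\end{abstract}

\maketitle

\section{Introduction}

Identify $G=\R^2\rtimes\R^+$ with the half-space $\{(x,a):x\in\R^2,\ a>0\}$. Give it the hyperbolic metric $a^{-2}(dx^2+da^2)$, with distance $d$, and the right Haar measure $d\rho=dx\,da/a$. Lebesgue spaces on $G$ refer to $\rho$, and $\langle f,g\rangle=\int fg\dr$. The left-invariant vector fields
\[
X_0=a\partial_a,\qquad X_1=a\partial_{x_1},\qquad X_2=a\partial_{x_2}
\]
are orthonormal, and they are skew-symmetric with respect to $\rho$. The Laplacian $\Delta=-\sum X_i^2$ is essentially self-adjoint on $C_c^\infty(G)$. For $i,j\in\{0,1,2\}$, the Riesz transforms are
\begin{gather*}
R_i=X_i\Delta^{-1/2},\qquad S_i=\Delta^{-1/2}X_i,\\
R_{ij}=X_iX_j\Delta^{-1},\qquad S_{ij}=\Delta^{-1}X_iX_j,\qquad T_{ij}=X_i\Delta^{-1}X_j .
\end{gather*}

A \emph{Calder\'on--Zygmund set} \cite{HS} is a box $E=Q\times[ce^{-\tau},ce^{\tau}]$, where $c,\tau>0$, $Q$ is an axis-parallel square of side $L$, and
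\[
e^2c\tau\le L<e^8c\tau\quad\text{if }\tau<1,\qquad\quad
ce^{2\tau}\le L<ce^{8\tau}\quad\text{if }\tau\ge1 .
\]
An \emph{atom} is a function $f$ supported in such a set $E$, with $|f|\le1/\rho(E)$ and $\int f\dr=0$. The space $H^1$ consists of the sums $\sum\lambda_kf_k$, where the $f_k$ are atoms and $\sum|\lambda_k|<\infty$. Its norm is the infimum of $\sum|\lambda_k|$ over such decompositions \cite{V}.

\begin{theorem}[Sj\"ogren--Vallarino \cite{SV}]
Let $i,j\in\{0,1,2\}$.
\begin{enumerate}
\item[(a)] $R_i$ and $T_{ij}$ are bounded from $H^1$ to $L^1$.
\item[(b)] $S_i$ and $S_{ij}$ are not bounded from $H^1$ to $L^1$. In fact, for each of them, every Calder\'on--Zygmund set supports a smooth atom whose image is not in $L^1$.
\item[(c)] $R_{ij}$ is not bounded from $H^1$ to $L^1$. In fact, the supremum of $\|R_{ij}f\|_1$ over smooth atoms $f$ is infinite.
\end{enumerate}
\end{theorem}

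Since the atoms in (b) and (c) are smooth, these statements do not depend on how the operators are extended beyond $C_c^\infty(G)$.

\subsection*{Previous proofs}
In \cite{SV}, the result for $R_i$ is deduced from the kernel estimates and the weak type theorem of Hebisch and Steger \cite{HS}. The result for $T_{ij}$ combines a local Calder\'on--Zygmund argument with the integrability of the kernel at infinity, due to Gaudry and Sj\"ogren \cite{GS}. The operators $S_1$, $S_0$ and $S_{ij}$ are treated separately, by lower bounds for derivatives of their kernels in suitable cones. For $R_{ij}$, the kernel is expanded at infinity and its main term is tested on random sums of bumps, following Gaudry, Qian and Sj\"ogren \cite{GQS}.

Parts of the theorem have since been proved on other groups. Martini and Vallarino \cite{MV} obtained (a) on solvable extensions of stratified groups, using weighted estimates for derivatives of the heat kernel. Martini \cite[Proposition 7.1]{M} proved the unboundedness of $S_i$ on $\R^n\rtimes\R^+$ for all $n$. His argument is shorter than that of \cite{SV}, given the kernel asymptotics and reductions established earlier in his paper. Bernardelli and Liu \cite{BL} recently obtained the first-order results on Damek--Ricci spaces, building on estimates of Liu and Martini \cite{LM}.

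\subsection*{What is new}
The contribution of this paper is the proof. Apart from textbook analysis, its only input is the classical formula \eqref{heat} for the heat kernel. There are three simplifications.
\begin{itemize}
\item For (a), we write the Green function as the reciprocal of a product of two Euclidean distances. The Leibniz rule then gives one majorant for the kernels of both $R_i$ and $T_{ij}$, and the radial density of this majorant is constant.
\item For (b), we show that a test function $g$ with $\Delta^{-1/2}g\in L^1$ or $\Delta^{-1}g\in L^1$ is orthogonal to an explicit harmonic function. This settles all twelve operators at once, without estimating their kernels.
\item For (c), we push the atoms to the boundary $a=0$. Fatou's lemma then gives the Euclidean model operator of \cite[Section 9]{SV} with no error terms. A Riesz product replaces the random sums and the estimates of interactions between bumps.
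\end{itemize}
The closed formulas that we use are particular to $\R^2\rtimes\R^+$. We do not reprove the results of \cite{MV,M,BL} on other groups.

\section{The kernels}

For $p=(x,a)$ and $q=(y,b)$ in $G$, put $r=d(p,q)$ and
\[
A=\sqrt{|x-y|^2+(a-b)^2},\qquad B=\sqrt{|x-y|^2+(a+b)^2}.
\]
The distance formula $2ab\cosh r=|x-y|^2+a^2+b^2$ says that
\begin{equation}\label{AB}
A=2\sqrt{ab}\,\sinh(r/2),\qquad B=2\sqrt{ab}\,\cosh(r/2).
\end{equation}
The integral kernel of $P_t=e^{-t\Delta}$ with respect to $\rho$ is
\begin{equation}\label{heat}
h_t(p,q)=(4\pi t)^{-3/2}\,\frac{r}{ab\sinh r}\,e^{-r^2/4t}.
\end{equation}
This is a restatement of the formula for the heat kernel of hyperbolic $3$-space; see, for example, \cite[Proposition 2.1]{M}. As usual, $\Delta^{-\sigma}=\Gamma(\sigma)^{-1}\int_0^\infty t^{\sigma-1}P_t\,dt$ on test functions, for $\sigma=1$ and $\sigma=\frac12$. Integrating in $t$, we find that the kernels of $\Delta^{-1}$ and $\Delta^{-1/2}$ are, respectively,
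\begin{equation}\label{WU}
W=\frac1{4\pi ab\sinh r}=\frac1{2\pi AB},\qquad U=\frac2\pi\,\frac Wr .
\end{equation}

\subsection*{Integration}
Fix $q$ and put $w=\log(a/b)$. On the plane where $a$ is fixed, $r$ ranges over $[|w|,\infty)$, and the area element for functions of $|x-y|$ is $\pi\,d(|x-y|^2)=2\pi ab\sinh r\,dr$. Hence, for $\Phi\ge0$,
\begin{equation}\label{polar}
\int_G\Phi(r,w)\,W\dr(p)=\frac12\int_0^\infty\!\!\int_{-r}^r\Phi(r,w)\,dw\,dr .
\end{equation}
(For $\Phi$ independent of $w$, compare \cite[Lemma 1.3]{CGHM}.) In particular, $h_t(\cdot,q)\dr$ is a probability measure, and it concentrates at $q$ as $t\to0$.

\subsection*{Differentiation}
On functions of $(p,q)$, let $X_i$ act in $p$, and let $Y_i$ be the same field acting in $q$. We write $X$ for any of the $X_i$, and $Y,Y'$ for any of the $Y_i$. Since $A\le B$, every Euclidean derivative of $W=1/(2\pi AB)$ of order $k$ is $O(A^{-k}W)$. Thus, with
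\[
\alpha=a/A,\qquad\beta=b/A,
\]
we have, for $p\ne q$ and with absolute constants,
\begin{equation}\label{dW}
\begin{gathered}
|XW|\lesssim\alpha W,\qquad |YW|\lesssim\beta W,\\
|XYW|\lesssim\alpha\beta W,\qquad |XY'YW|\lesssim\alpha\beta(1+\beta)W .
\end{gathered}
\end{equation}

\section{Proof of (a)}

Let $T$ be $R_i$ or $T_{ij}$. For $f\in C_c^\infty(G)$,
\begin{equation}\label{def}
R_if=X_i\int U(\cdot,q)f(q)\dr(q),\qquad
T_{ij}f=-X_i\int Y_jW(\cdot,q)f(q)\dr(q).
\end{equation}
The second formula comes from an integration by parts, in which the singularity of $W$, of order $1/A$, produces no boundary term.

Both $U$ and $YW$ are $O(A^{-2})$, because $r\ge\tanh(r/2)=A/B$ and $b\le B$. The integral of $A^{-2}=|p-q|^{-2}$ over $p$ in a compact subset of $G$ is bounded uniformly in $q$. So the integrals in \eqref{def} define continuous maps $L^1\to L^1_{\rm loc}$, and \eqref{def} extends $T$ to a continuous map from $L^1$ to distributions. Off the support of $f$,
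\[
Tf(p)=\int K(p,q)f(q)\dr(q),\qquad\text{where }K=X_iU\text{ or }K=-X_iY_jW .
\]

We recall why
\begin{equation}\label{L2}
\|Tf\|_2\le\|f\|_2\qquad(f\in L^1\cap L^2).
\end{equation}
Let $J=(\varepsilon+\Delta)^{-1/2}$. Since $\sum\|X_i\varphi\|_2^2=\|\Delta^{1/2}\varphi\|_2^2$, the operator $X_iJ$ and its adjoint $-JX_i$ are contractions. Hence, for test functions $f$ and $\varphi$, both $|\langle Jf,X_i\varphi\rangle|$ and $|\langle J^2X_jf,X_i\varphi\rangle|$ are at most $\|f\|_2\|\varphi\|_2$. The kernels of $J$ and $J^2$ are obtained by inserting $e^{-\varepsilon t}$ in the integrals defining $U$ and $W$, so they increase to $U$ and $W$ as $\varepsilon\downarrow0$. Dominated convergence gives \eqref{L2} for test functions, and these are dense in $L^1\cap L^2$.

The following lemma contains all the estimates that we need for $K$.

\begin{lemma}\label{major}
Let $N=(\alpha+\beta+1/r)W$. Then $|K|\lesssim N/r$ and $|YK|\lesssim N/r^2$. Moreover, for every $q\in G$ and every measurable $\Phi\ge0$,
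\begin{equation}\label{three}
\int_G\Phi(r)\,N\dr(p)=3\int_0^\infty\Phi(r)\,dr .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{AB},
\[
\alpha=\frac{e^{w/2}}{2\sinh(r/2)},\qquad\beta=\frac{e^{-w/2}}{2\sinh(r/2)} .
\]
Each of $\alpha$, $\beta$ and $1/r$ therefore has integral $2$ over $-r<w<r$, and \eqref{three} follows from \eqref{polar}.

Next, $\alpha\beta=(2\sinh(r/2))^{-2}\lesssim\min(r^{-2},r^{-3})$. So \eqref{dW} gives
\[
|XYW|\lesssim r^{-2}W\le N/r,\qquad
|XY'YW|\lesssim(r^{-3}+\beta r^{-2})W\le N/r^2 .
\]
These are the estimates for $T_{ij}$.

For $R_i$ we also need derivatives of $r$. As $r$ is a distance, $|Xr|\le1$ and $|Yr|\le1$. By \eqref{AB}, $r=2\log(A+B)-\log(4ab)$. The Euclidean first derivatives of $A+B$ are $O(1)$, and its second derivatives are $O(1/A)$. Hence
\[
|XYr|=2\,|XY\log(A+B)|\lesssim\frac{ab}{AB}=\frac1{2\sinh r}\le\frac1r .
\]
Thus $X(1/r)$ and $Y(1/r)$ are $O(r^{-2})$, and $XY(1/r)$ is $O(r^{-3})$. The Leibniz rule, applied to $U=\frac2\pi W/r$, now gives
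\[
|XU|\lesssim\Big(\frac\alpha r+\frac1{r^2}\Big)W\le\frac Nr,\qquad
|XYU|\lesssim\Big(\frac{\alpha\beta}r+\frac{\alpha+\beta}{r^2}+\frac1{r^3}\Big)W\lesssim\frac N{r^2}.\qedhere
\]
\end{proof}

The rest is the usual argument for atoms. Let $f$ be an atom associated with $E=Q\times[ce^{-\tau},ce^\tau]$. Let $o$ be the point at height $c$ above the centre of $Q$, and let $E^*=\{p:d(p,E)<\tau\}$. We first check two standard geometric facts (cf.\ \cite{HS}):
\begin{equation}\label{geom}
\rho(E^*)\le18\rho(E),\qquad d(o,q)\le\kappa\tau\quad(q\in E),
\end{equation}
where $\kappa=17+e^8$. Along a path of length less than $\tau$ starting in $E$, the coordinate $\log a$ changes by at most $\tau$, and $x$ changes by at most
\[
\int_0^\tau ce^{\tau+t}\,dt\le ce^{2\tau}\min(\tau,1)\le L .
\]
So $E^*\subset3Q\times[ce^{-2\tau},ce^{2\tau}]$, which gives the first inequality. For the second, go from $o$ up to height $ce^{8\tau}$, then horizontally, then down to $q$. The three segments have lengths at most $8\tau$, $L/(ce^{8\tau})\le e^8\tau$ and $9\tau$.

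We now integrate $|Tf|$ over three regions that cover $G$, using $\|f\|_1\le1$ and $\|f\|_2\le\rho(E)^{-1/2}$.

\smallskip
\emph{The region $E^*$.} By Cauchy--Schwarz, \eqref{L2} and \eqref{geom}, the integral is at most $\sqrt{18}$.

\smallskip
\emph{The region $p\notin E^*$, $d(p,o)\le2\kappa\tau$.} Here $\tau\le d(p,q)\le3\kappa\tau$ for all $q\in E$. By Lemma \ref{major}, the integral is at most a constant times $\int_\tau^{3\kappa\tau}dr/r=\log(3\kappa)$.

\smallskip
\emph{The region $d(p,o)>2\kappa\tau$.} Since $f$ has mean zero,
\[
Tf(p)=\int[K(p,q)-K(p,o)]f(q)\dr(q).
\]
Bound the difference by the integral of $\sum_l|Y_lK(p,z)|$ over $z$ in the geodesic segment from $o$ to $q$. This segment has length at most $\kappa\tau$, and $d(p,z)>\kappa\tau$ on it. Integrating first in $p$ and using Lemma \ref{major}, we get at most a constant times $\kappa\tau\int_{\kappa\tau}^\infty dr/r^2=1$.

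\smallskip
Thus $\|Tf\|_1\le C$ for all atoms. An atomic decomposition $f=\sum\lambda_kf_k$ converges in $L^1$, so $Tf=\sum\lambda_kTf_k$ as distributions. This last series converges absolutely in $L^1$, and hence $\|Tf\|_1\le C\sum|\lambda_k|$. This proves (a).\qed

\section{Proof of (b)}

Define
\[
s(x,a)=\arsinh\frac{x_1+x_2}{\sqrt2\,a},
\]
the signed distance to the plane $x_1+x_2=0$. Differentiation gives $X_is=\phi_i(s)$, where
\[
\phi_0(s)=-\tanh s,\qquad\phi_1(s)=\phi_2(s)=\frac1{\sqrt2\,\cosh s}.
\]
We have $\sum\phi_i^2=1$, and therefore $\sum\phi_i\phi_i'=0$. By the chain rule,
\begin{equation}\label{oned}
\Delta(u\circ s)=-u''\circ s\qquad(u\in C^2(\R)).
\end{equation}
In particular, $\Delta s=0$. Formula \eqref{oned} is the analytic form of Bougerol's identity in law, as proved by Alili, Dufresne and Yor; see \cite[Section 3]{MY}.

\begin{lemma}\label{orth}
Let $g\in C_c^\infty(G)$ and $\sigma\in\{\frac12,1\}$. If $F=\Delta^{-\sigma}g$ is integrable, then $\langle g,s\rangle=0$.
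\end{lemma}

\begin{proof}
For $\lambda>0$, let $e_\lambda=\sin(\lambda s)$. By \eqref{oned}, $\Delta e_\lambda=\lambda^2e_\lambda$. It follows that
\begin{equation}\label{eig}
P_te_\lambda=e^{-\lambda^2t}e_\lambda .
\end{equation}
Indeed, $e_\lambda$, $X_ie_\lambda$ and $X_i^2e_\lambda$ are bounded, while $h_t(\cdot,q)$ and its derivatives along $\partial_t$ and the $X_i$ decay faster than any exponential in $r$, locally uniformly in $t>0$. We may therefore differentiate under the integral and integrate by parts to get $\partial_tP_te_\lambda=-\lambda^2P_te_\lambda$. Also $P_te_\lambda\to e_\lambda$ pointwise as $t\to0$. This proves \eqref{eig}.

The function $\Delta^{-\sigma}|g|$ is bounded, since $U$ and $W$ are $O(A^{-2})$. So Fubini's theorem and the semigroup law give
\[
F-P_1F=\int_0^\infty\eta(t)P_tg\,dt,\qquad
\eta(t)=\frac{t^{\sigma-1}-\mathbf 1_{\{t>1\}}(t-1)^{\sigma-1}}{\Gamma(\sigma)} .
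\]
Here $\eta\in L^1(0,\infty)$ and $\|P_tg\|_1\le\|g\|_1$, so the integral converges absolutely in $L^1$. Pair both sides with $e_\lambda$, and use \eqref{eig} and the symmetry of $h_t$:
\[
(1-e^{-\lambda^2})\langle F,e_\lambda\rangle
=\langle g,e_\lambda\rangle\int_0^\infty\eta(t)e^{-\lambda^2t}\,dt
=(1-e^{-\lambda^2})\lambda^{-2\sigma}\langle g,e_\lambda\rangle .
\]
That is,
\[
\Big\langle g,\frac{\sin\lambda s}\lambda\Big\rangle=\lambda^{2\sigma-1}\langle F,\sin\lambda s\rangle .
\]
As $\lambda\to0$, the left side tends to $\langle g,s\rangle$. The right side tends to $0$ by dominated convergence, because $F\in L^1$ and $2\sigma\ge1$.
\end{proof}

Let $f\in C_c^\infty(G)$. Apply Lemma \ref{orth} to $g=X_if$ and to $g=X_iX_jf$, and integrate by parts. We obtain
\[
S_if\in L^1\ \Longrightarrow\ \langle f,\phi_i(s)\rangle=0,\qquad\quad
S_{ij}f\in L^1\ \Longrightarrow\ \langle f,\phi_i'(s)\phi_j(s)\rangle=0 .
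\]
No $\phi_i$ is constant. No $\phi_i'\phi_j$ is constant either, since it is nonzero at $1$ and tends to $0$ at infinity. So each of $\phi_i(s)$ and $\phi_i'(s)\phi_j(s)$ is a nonconstant real-analytic function on $G$, and it takes different values at two interior points of any given Calder\'on--Zygmund set. Let $f$ be the difference of two nonnegative smooth bumps of integral $1$, supported close enough to these two points. Then $f$ is a multiple of a smooth atom, and the corresponding pairing is nonzero. This proves (b).\qed

\section{Proof of (c)}

Suppose that $\|R_{ij}f\|_1\le M<\infty$ for all smooth atoms $f$. Let $Q=[0,1]^2$, and let $\mathcal B$ be the set of measurable functions $g$ on $\R^2$, supported in $Q$, with $|g|\le1$ and $\int g=0$.

\subsection*{Passing to the boundary}
Fix $\chi\in C_c^\infty(-3,-1)$ with $0\le\chi\le1$ and $\int\chi=1$. For smooth $g\in\mathcal B$ and $\tau\ge1$, put
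\[
f_\tau(y,b)=g(y)\,\tau^{-1}\chi(\tau^{-1}\log b).
\]
The box $Q\times[e^{-3\tau},e^{-\tau}]$ is a Calder\'on--Zygmund set, with $c=e^{-2\tau}$ and $L=1$, and its measure is $2\tau$. So $f_\tau/2$ is a smooth atom.

For fixed $p=(x,a)$, the function $W=1/(2\pi AB)$ is smooth up to $b=0$, where it equals $V(x-y,a)$ with
\[
V(x,a)=\frac1{2\pi(|x|^2+a^2)} .
\]
By homogeneity, $X_iX_jV(x,a)=a^{-2}\psi(x/a)=:\psi_a(x)$, where $\psi=X_iX_jV(\cdot,1)$. Consequently $R_{ij}f_\tau(x,a)\to\psi_a*g(x)$ at every point as $\tau\to\infty$, the convolution being in $\R^2$. Fatou's lemma gives
\begin{equation}\label{model}
\int_0^\infty\|\psi_a*g\|_{L^1(\R^2)}\,\frac{da}a\le2M .
\end{equation}

The function $\psi$ is a linear combination of first and second Euclidean derivatives of $V$ at $a=1$. It is therefore $O((1+|x|)^{-3})$, and so integrable. It is not identically zero. Indeed, a function that is annihilated by some $X_l$ and tends to $0$ as $|x|+a\to\infty$ must vanish. So $X_iX_jV=0$ would imply $X_jV=0$ and then $V=0$.

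\subsection*{Lacunary frequencies}
Write $\hat g(\xi)=\int g(y)e^{-2\pi\mathrm i\,\xi\cdot y}dy$. The continuous function $\hat\psi$ is nonzero at some nonzero rational point, which we write as $\theta m$ with $\theta>0$ and $m\in\Z^2\setminus\{0\}$. Then
\[
\gamma=\int_\theta^{3\theta}|\hat\psi(am)|\,\frac{da}a>0 .
\]
For every $\xi$ we have $\|\psi_a*g\|_{L^1(\R^2)}\ge|\hat\psi(a\xi)|\,|\hat g(\xi)|$. Use this in \eqref{model}, with $\xi=3^km$ on the interval $3^{-k}\theta<a<3^{1-k}\theta$. For every $n\ge1$, we get
\begin{equation}\label{lac}
\gamma\sum_{k=1}^n|\hat g(3^km)|\le2M .
\end{equation}
Every $g\in\mathcal B$ is an $L^1$ limit of smooth members of $\mathcal B$: shrink it slightly about the centre of $Q$ and mollify. Hence \eqref{lac} holds for all $g\in\mathcal B$.

Now take the Riesz product with imaginary coefficients, a device of Salem and Zygmund \cite{SZ}:
\[
\Pi(y)=\prod_{k=1}^n\Big(1+\frac{\mathrm i}{\sqrt n}\cos(2\pi3^km\cdot y)\Big).
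\]
It satisfies $|\Pi|\le(1+1/n)^{n/2}<2$. The sums $\sum\epsilon_k3^k$ with $\epsilon_k\in\{0,\pm1\}$ are distinct. So $\Pi$ has mean $1$ on $Q$, and its Fourier coefficient at $3^km$ is $\mathrm i/(2\sqrt n)$ for $1\le k\le n$. Therefore $g=\frac13(\Pi-1)\mathbf 1_Q$ belongs to $\mathcal B$, and \eqref{lac} reads $\gamma\sqrt n/6\le2M$. This is false for large $n$, which proves (c).\qed

\end{document}
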